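# The Minimum Achievable Variance for Sparse Product Families and the Sparse Parametric Covariance Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Sparsity of an unknown parameter vector reduces the variance that estimators with a prescribed bias can achieve. Jung computed the minimum achievable variance (the Barankin bound) for a sparse signal in white Gaussian noise, and bounded it from below for the sparse parametric covariance model (SPCM).

We extend his closed form to sparse models with arbitrary independent blocks. This solves unbiased estimation in the diagonalizable SPCM for every sparsity degree. For the general SPCM, we prove that the restriction of the parameter set required by the reproducing kernel Hilbert space (RKHS) approach loses nothing. We then derive lower and upper bounds, which have the same order at all signal-to-noise ratios (SNRs) whenever the target can be estimated from the noise subspace.

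For several snapshots and a possibly overcomplete dictionary, we compute the leading constant at high SNR. For generic dictionaries, we locate the sizes at which the SNR exponent changes.

## 1 Introduction

A *sparsity constraint* states that at most $S$ of the $N$ entries of a parameter vector are nonzero. Given a lower bound on the estimator variance under such a constraint, two questions arise:

- Is the bound attained, exactly or up to a constant factor?
- Does the best estimator approach an oracle that knows the support, and at what rate?

We study these questions mainly for parameters that determine the covariance matrix of a Gaussian observation.

### 1.1 Outline

Section 2 defines the problem, and Section 3 treats product families. Sections 4 and 5 concern the general SPCM, and Section 6 the snapshot model. The two longer proofs are in the appendices.

### 1.2 Contribution and Related Work

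Jung [1] applied the theory of Barankin [5] and Parzen [6] to sparse means and sparse covariances. For the sparse signal in noise model (SSNM), he obtained a closed form for diagonal mean functions [1, Thm. 5.5.4]; see also [3, 4].

For the SPCM, he proved a sparse Cramér–Rao bound (CRB) and a bound under a restricted isometry property (RIP) [1, Thms. 6.3.2, 6.3.4]. For the diagonalizable SPCM, [1, 2] give a sharper lower bound and show that it is attained when $S=1$. These are the best results we know for this model. The related works [7, 8, 9] concern CRBs, and the sparse CRB is zero for an entry outside a support of size $S$.

Our contributions are the following.

- **Section 3:** We extend the closed form to sparse product families. The bound of [1, 2] for the diagonalizable SPCM can miss the true value by a factor approaching $S$.
- **Section 4:** We give an exact RKHS expression for arbitrary basis matrices and every valid mean function.
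- **Section 5:** For basis matrices of rank $r$, we raise the RIP bound from order $\mathrm{SNR}^{-Sr/2}$ to $\mathrm{SNR}^{-r/2}$ and remove the RIP. An upper bound shows that the new exponent is optimal.
- **Section 6:** We find the leading constant and the phase transitions of the snapshot model. The minimum variance can diverge while the sparse CRB is zero.

Multiplying a nonsparse estimator by a correction factor is an idea from [1, 4]. We also use Mehler's formula, the Segal–Bargmann transform [10, 11, 12], and the quadratic minimization familiar from variance components [13]. Linear independence of the outer products of a dictionary is a standard condition in correlation-based recovery [14].

### 1.3 Notation

The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm, or the cardinality of a set. The vector $x^I$ agrees with $x$ on $I$ and is zero elsewhere. The density of $\mathcal N(0,\Sigma)$ is $f_\Sigma$. We write $G^\dagger$ for the pseudoinverse, $G^{\circ n}$ for the entrywise power, and $(a)_n=a(a+1)\cdots(a+n-1)$.

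Positive constants $c,C$, and those implied by $\asymp$, may depend on the basis matrices and the target, but not on the SNR.

## 2 Minimum Variance Problems

Prescribing the bias on a parameter set $\mathcal X$ amounts to prescribing a mean function $\gamma$. Fix $x_0\in\mathcal X$. An estimator is *allowed* if it is integrable with mean $\gamma(x)$ for every $x\in\mathcal X$ and has finite variance at $x_0$. If an allowed estimator exists, $\gamma$ is *valid*. The *minimum achievable variance* $L$ is the infimum of the variances at $x_0$ of all allowed estimators. Throughout, $1\le S<N$ and $K=\operatorname{supp}x_0$.

**Definition 2.1.** In the SPCM, we observe $y\sim\mathcal N(0,\Sigma(x))$ in $\mathbb R^M$, where

$$\Sigma(x)=\sigma^2I+C(x),\qquad C(x)=\sum_{l=1}^Nx_lC_l,\qquad \mathcal X=\{x\in\mathbb R_+^N:\|x\|_0\le S\}.$$

The basis matrices $C_l$ are positive semidefinite, of ranks $r_l\ge1$. The model is *diagonalizable* if they are orthogonal projectors onto mutually orthogonal subspaces.

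We put $\Sigma_0=\Sigma(x_0)$, $x^{(j)}=x_0^{K\setminus\{j\}}$ and $W_I=\sum_{l\in I}\operatorname{range}C_l$. Let $P_I$ be the orthogonal projector onto $W_I^\perp$, and let $P_j=P_{K\setminus\{j\}}$.

## 3 Sparse Product Families

Let $y_1,\dots,y_N$ be independent blocks with positive densities $f_l(y_l;x_l)$ relative to arbitrary $\sigma$-finite measures. Each $x_l$ ranges over a set containing $0$, and $\mathcal X$ consists of the $S$-sparse vectors. For $j\in K$, define

$$\lambda_j=\frac{f_j(y_j;0)}{f_j(y_j;x_{0,j})},\qquad \tau_j=\frac1{\mathsf E_{x_0}\lambda_j^2}\in[0,1].$$

**Theorem 3.1.** *Let $\gamma$ depend only on $x_k$. Let $v<\infty$ be the minimum achievable variance at $x_{0,k}$ for the single block $y_k$. If $|K\cup\{k\}|\le S$, then $L=v$. Otherwise*

$$L=\theta v,\qquad \theta=1-\prod_{j\in K}(1-\tau_j).\tag{1}$$

*Proof.* In the first case, integrate an allowed estimator over the other blocks under $x_0$. This gives an allowed single-block estimator with no larger variance, so $L=v$.

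In the second case, $|K|=S$ and $x_{0,k}=0$. Subtracting a constant, assume $\gamma(0)=0$. Put

$$h=1-\prod_{j\in K}(1-\tau_j\lambda_j)=\sum_{\emptyset\ne I\subseteq K}c_I\prod_{j\in I}\lambda_j,\qquad c_I=(-1)^{|I|+1}\prod_{j\in I}\tau_j.$$

The first two moments of $\tau_j\lambda_j$ under $x_0$ both equal $\tau_j$. Hence $\mathsf E_{x_0}h^2=\theta=\sum_Ic_I$.

Let $g$ be allowed and $\theta>0$. The function $\mathsf E_{x_0}[g\prod_{j\in I}\lambda_j\mid y_k]$ is the integral of $g$ over the other blocks under $x_0^{K\setminus I}$. It has mean $\gamma(x_k)$ for every $x_k$, because $x_0^{K\setminus I}+x_ke_k\in\mathcal X$. Therefore $\theta^{-1}\mathsf E_{x_0}[gh\mid y_k]$ also has mean $\gamma$. The conditional Cauchy–Schwarz inequality gives $v\le\theta^{-1}\mathsf E_{x_0}g^2$. Thus $L\ge\theta v$, which is trivial when $\theta=0$.

Conversely, let $t(y_k)$ be an allowed single-block estimator. The bounded functions

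$$\varphi_{j,n}=\min(\lambda_j,n)\big/\mathsf E_0\min(\lambda_j,n)$$

converge to $\tau_j\lambda_j$ in mean square under $x_0$. For $\tau_j>0$ this is dominated convergence. For $\tau_j=0$, it follows from $\mathsf E_{x_0}\varphi_{j,n}^2\le1/\mathsf E_0\min(\lambda_j,n)\to0$.

Consider $t(y_k)[1-\prod_{j\in K}(1-\varphi_{j,n})]$. Its mean is zero if $x_k=0$. If $x_k\neq0$, then $x_j=0$ for some $j\in K$, so the bracket has mean one. The estimator is therefore allowed, and its variance tends to $\theta\,\mathsf E_{x_0}t^2$. ∎

For the SSNM, $\tau_j=\exp(-x_{0,j}^2/\sigma^2)$, and (1) is [1, Thm. 5.5.4]. (The formula there must be applied to $\gamma-\gamma(0)$, as a constant $\gamma$ shows.)

**Corollary 3.2.** *In the diagonalizable SPCM, let $|K|=S$, $k\notin K$ and $\gamma(x)=x_k$. Then*

$$L=\frac{2\sigma^4}{r_k}\Big[1-\prod_{j\in K}(1-\tau_j)\Big],\qquad \tau_j=\Big[1-\frac{x_{0,j}^2}{(x_{0,j}+\sigma^2)^2}\Big]^{r_j/2}.$$

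*The estimator $(y^TC_ky/r_k-\sigma^2)\,h(y)$ attains this value.*

*Proof.* The blocks are $C_ly$, and the rest of $y$ is an independent block with parameter set $\{0\}$. The Lehmann–Scheffé theorem gives $v=2\sigma^4/r_k$, and a Gaussian integral gives $\tau_j$. Each $\lambda_j$ is bounded, so no truncation is needed. ∎

The bound of [1, Cor. 6.4.7] has a single $\tau_j$ in place of the bracket. For equal ranks and powers, the ratio of the two expressions tends to $S$ at high SNR.

## 4 The $\mathcal D$-restricted SPCM

From now on $\sigma=1$. For linear $\gamma$, the general case follows by replacing $x_0$ with $x_0/\sigma^2$ and multiplying variances by $\sigma^4$. Let $\mathcal L=L^2(f_{\Sigma_0})$, $\rho_\Sigma=f_\Sigma/f_{\Sigma_0}$ and $\rho_x=\rho_{\Sigma(x)}$.

**Lemma 4.1.** *On $0\prec\Sigma\prec2\Sigma_0$, the map $\Sigma\mapsto\rho_\Sigma\in\mathcal L$ is real analytic, and*

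$$\langle\rho_{\Sigma_1},\rho_{\Sigma_2}\rangle=\left[\frac{\det\Sigma_0}{\det(\Sigma_1\Sigma_2)\det(\Sigma_1^{-1}+\Sigma_2^{-1}-\Sigma_0^{-1})}\right]^{1/2}.\tag{2}$$

*Moreover,*

$$f_\Sigma\le(\det\Sigma_0/\det\Sigma)^{1/2}f_{\Sigma_0}\qquad(0\prec\Sigma\preceq\Sigma_0).\tag{3}$$

*Proof.* Formula (2) is a Gaussian integral, and (3) follows by comparing exponents. Under small complex perturbations of $\Sigma$, the ratio $\rho_\Sigma$ is pointwise holomorphic and dominated by a fixed element of $\mathcal L$. This gives analyticity. ∎

Since $\rho_x\notin\mathcal L$ for large $x$, Jung prescribes the mean only on a set $\mathcal D\subseteq\{x\in\mathcal X:\Sigma(x)\prec2\Sigma_0\}$. The resulting minimum $L_{\mathcal D}$ is a lower bound on $L$. We show that it is exact.

**Theorem 4.2.** *Let the basis matrices be arbitrary and $\gamma$ valid. If $\mathcal D$ contains a neighborhood of $0$ in $\mathcal X$, then*

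$$L=L_{\mathcal D}=\lim_{n\to\infty}\beta_n^TR_n^\dagger\beta_n-\gamma(x_0)^2.$$

*Here $(\beta_n)_p=\partial^p\gamma(0)$ and $(R_n)_{pq}=\partial_x^p\partial_{x'}^q\langle\rho_x,\rho_{x'}\rangle|_{x=x'=0}$, where $p,q$ range over the $S$-sparse multi-indices of degree at most $n$.*

*Proof.* Let $g\in\mathcal L$ have mean zero for all $x\in\mathcal X$ near $0$. We claim that $g$ is a limit in $\mathcal L$ of polynomials with mean zero on all of $\mathcal X$.

For $|t|<1$, define

$$O_tg(y)=\mathsf E\,g\big(ty+\sqrt{1-t^2}\,z\big),\qquad z\sim\mathcal N(0,I).$$

Jensen's inequality and (3) give $\|O_tg\|^2\le\mathsf E_{t^2x_0}g^2\le(\det\Sigma_0)^{1/2}\|g\|^2$. Approximation by continuous functions of compact support then shows that $O_tg\to g$ as $t\uparrow1$.

Under $x_0$, the pair $(y,ty+\sqrt{1-t^2}z)$ has covariance

$$\Omega_t=\begin{pmatrix}\Sigma_0&t\Sigma_0\\t\Sigma_0&t^2\Sigma_0+(1-t^2)I\end{pmatrix}\succ0.$$

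The Schur complement of the first block in $2\operatorname{diag}(\Sigma_0,\Sigma_0)-\Omega_t$ is $(1-t^2)(2\Sigma_0-I)\succ0$. By Lemma 4.1 in dimension $2M$, the kernel $f_{\Omega_t}/(f_{\Sigma_0}\otimes f_{\Sigma_0})$ of $O_t$ is analytic in $t$ in the Hilbert–Schmidt norm. Hence $t\mapsto O_tg\in\mathcal L$ is analytic on $(-1,1)$.

By (3), $\mathcal L$ embeds continuously in $L^2(f_I)$. There, Mehler's formula gives $O_tg=\sum_nt^ng_n$ with polynomials $g_n$. These are consequently the Taylor coefficients in $\mathcal L$ as well.

For small $x\in\mathcal X$, we have $\mathsf E_xO_tg=\mathsf E_{t^2x}g=0$, so $\mathsf E_xg_n=0$. This mean is a polynomial in $x$, and therefore vanishes on $\mathcal X$. A vector orthogonal to every $g_n$ is orthogonal to every $O_tg$ by analyticity, and hence to $g$. The claim follows.

Now let $g_0$ be allowed, and let $g_1\in\mathcal L$ have mean $\gamma$ on $\mathcal D$. The claim, applied to $g_1-g_0$, shows that $g_1$ is a limit of allowed estimators. Thus $L=L_{\mathcal D}$.

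Finally, take for $\mathcal D$ a small ball in $\mathcal X$. Then $L_{\mathcal D}+\gamma(x_0)^2$ is the squared norm of the projection of $g_0$ onto the closed span of $\{\rho_x:x\in\mathcal D\}$. By analyticity, this is the closed span of the derivatives $\partial^p\rho_x|_{x=0}$ with $p$ $S$-sparse. Projecting onto those of degree at most $n$ gives the formula. ∎

To construct estimators, we use the Segal–Bargmann transform in the following form. After diagonalizing $\Theta$, it is a tensor product of the one-dimensional transforms in [10, 11, 12].

**Lemma 4.3.** *Let $0\preceq\Theta\preceq I$ on $\mathbb R^d$. The map $g\mapsto F=g*f_I$ is a bijection from the functions for which the left side below is finite onto the entire functions for which the right side is finite, and*

$$\int|g|^2\frac{e^{-y^T\Theta y/2}}{(2\pi)^{d/2}}dy=\int|F(X+iY)|^2\,\frac{e^{-|Y|^2-X^T\Theta(2I-\Theta)^{-1}X}}{\pi^d\det(2I-\Theta)^{1/2}}\,dX\,dY.$$

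Let $Z=X+iY$, with independent $X\sim\mathcal N(0,C(x_0)+I/2)$ and $Y\sim\mathcal N(0,I/2)$. Let $\mu_x\sim\mathcal N(0,C(x))$.

**Corollary 4.4.** *Let $\gamma$ be valid. If $F$ is entire and $\mathsf EF(\mu_x)=\gamma(x)$ for all $x\in\mathcal X$ near $0$, then $L+\gamma(x_0)^2\le\mathsf E|F(Z)|^2$.*

*Proof.* Assume the right side is finite. Lemma 4.3 with $\Theta=\Sigma_0^{-1}$ gives $g$ with $\|g\|^2=\mathsf E|F(Z)|^2$. By Fubini's theorem, $\mathsf E_xg=\mathsf EF(\mu_x)$ for small $x$. Apply Theorem 4.2 to $\operatorname{Re}g$. ∎

## 5 Lower and Upper Bounds for the SPCM

For $b\in\mathbb R^N$, the CRB without sparsity constraints can be written as

$$B(b;x)=\min\big\{2\operatorname{tr}[(Q\Sigma(x))^2]:Q=Q^T,\ \operatorname{tr}(QC_l)=b_l\text{ for all }l\big\},\tag{4}$$

with $\min\emptyset=\infty$. Since $\Sigma(x)\succeq I$, we have $B(b;x)\ge2b_l^2/\operatorname{tr}C_l^2$ for every $l$.

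**Theorem 5.1.** *Let the basis matrices be arbitrary and $\gamma$ valid. If $0\le x_1\le x_0$ entrywise and $\|x_1\|_0<S$, then*

$$L\ge\left[\frac{\det\Sigma(x_1)}{\det\Sigma_0}\right]^{1/2}B(\nabla\gamma(x_1);x_1).$$

*For $x_1=x^{(j)}$ with $j\in K$, the prefactor is at least $(1+x_{0,j}\|C_j\|)^{-r_j/2}$.*

*Proof.* Let $g$ be allowed. Put $\eta(\Sigma)=\langle g,\rho_\Sigma\rangle$, $\Sigma_1=\Sigma(x_1)$ and $Q=\nabla\eta(\Sigma_1)$. Differentiating the density in the direction $2\Sigma_1Q\Sigma_1$ gives

$$\operatorname{cov}_{x_1}(g,y^TQy)=2\operatorname{tr}[(Q\Sigma_1)^2]=\operatorname{var}_{x_1}(y^TQy).$$

By (3) and the Cauchy–Schwarz inequality,

$$\operatorname{var}_{x_0}g\ge2\left[\frac{\det\Sigma_1}{\det\Sigma_0}\right]^{1/2}\operatorname{tr}[(Q\Sigma_1)^2].\tag{5}$$

Since $x_1+te_l\in\mathcal X$ for every $l$ and $t\ge0$, we have $\operatorname{tr}(QC_l)=\partial_l\gamma(x_1)$. The last assertion follows from $\Sigma_1\succeq I$ and $\operatorname{rank}C_j=r_j$. ∎

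Next let $|K|=S$ and $\gamma(x)=b^Tx$. It suffices to treat $b_K=0$. To see this, let $s$ and $J$ be the score and Fisher matrix at $x_0$, and put $\tilde b=b-J_{\cdot K}J_{KK}^{-1}b_K$. The oracle estimator $b^Tx_0+b_K^TJ_{KK}^{-1}s_K$ has mean $(b-\tilde b)^Tx$. Since $\tilde b_K=0$, every allowed estimator of $\tilde b^Tx$ is uncorrelated with $s_K$. Hence

$$L(b)=b_K^TJ_{KK}^{-1}b_K+L(\tilde b).$$

The inverse exists under the hypothesis of the next theorem.

**Theorem 5.2.** *Suppose that the ranges of any $S+1$ basis matrices are linearly independent. Let $|K|=S$ and $b_K=0$, and put $\varepsilon_j=(1+x_{0,j})^{-r_j/2}$. Then*

$$c\sum_{j\in K}\varepsilon_j\,B(b;x^{(j)})\ \le\ L\ \le\ C\,B(b;x_0)\sum_{j\in K}\varepsilon_j,\tag{6}$$

*where $c,C$ depend only on the basis matrices and $S$. If $b\ne0$ and some feasible $Q$ in (4) satisfies $Q=P_KQP_K$, then*

$$L\asymp\sum_{j\in K}(1+x_{0,j})^{-r_j/2}\tag{7}$$

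*uniformly over all $x_0$ with support $K$.*

*Proof.* By the preceding proof, validity of $\gamma$ implies feasibility of (4). Conversely, a feasible $Q$ gives the allowed estimator $y^TQy-\operatorname{tr}Q$. We may thus assume both. The lower bound is then Theorem 5.1.

Let $Q$ attain $B(b;x_0)$. Write $C_j=H_jH_j^T$, where $H_j$ has $r_j$ columns, and use coordinates $\mu=\sum_{j\in K}H_js_j$ on $W_K$. Let the finite group $\mathcal G$ act by independent signed permutations on the $s_j$, and trivially on $W_K^\perp$. For small $a>0$, define $F(\mu)=\mu^TQ\mu\;w(\mu)$, where

$$w(\mu)=1-\prod_{|I|=S,\ I\ne K}\ \prod_{U\in\mathcal G}\big(1-e^{-a\mu^TU^TP_IU\mu}\big).$$

On $W_I$ with $I\ne K$, we have $w=1$. Thus $\mathsf EF(\mu_x)=b^Tx$ when $\operatorname{supp}x\subseteq I$. When $\operatorname{supp}x\subseteq K$, both $w$ and the law of $\mu_x$ are $\mathcal G$-invariant. The $\mathcal G$-average of $\mu^TQ\mu$ on $W_K$ is $\sum_{j\in K}b_j|s_j|^2/r_j=0$, so the mean is again correct.

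The function $w$ is a finite signed sum of terms $e^{-\mu^TA\mu}$. Each satisfies $A\succeq aU^TP_IU$ for some $U$ and $I$, and we choose $a$ so that $\|A\|\le1/4$. Completing the square gives

$$\mathsf E\big|Z^TQZ\,e^{-Z^TAZ}\big|^2=\frac{\mathsf E|Z'^TQZ'|^2}{\det\big(I+4A(C(x_0)+I/2)\big)^{1/2}\det(I-2A)^{1/2}}.$$

Here the real and imaginary parts of $Z'$ are centered Gaussian with covariances at most $\Sigma_0$. The numerator is therefore at most $C\operatorname{tr}[(Q\Sigma_0)^2]$.

Choose $j\in K\setminus I$. The range of $C_j$ is $U$-invariant and meets $W_I$ only at zero, so $H_j^TAH_j\succ0$. The first determinant is thus at least $\det(I+4x_{0,j}H_j^TAH_j)\ge c\,\varepsilon_j^{-2}$. Corollary 4.4 now gives (6).

If $Q=P_KQP_K$, then $Q\Sigma_0=Q$. Hence $B(b;x_0)$ is bounded, and (7) follows. ∎

The hypothesis on the ranges is implied by the RIP in [1, Thm. 6.3.4]. That bound has order $\prod_j\varepsilon_j$, whereas (7) has order $\sum_j\varepsilon_j$. The additional condition for (7) says that $b^Tx$ has a quadratic unbiased estimator based on $P_Ky$. It holds, for example, if all $N$ ranges are linearly independent. Theorem 6.2 shows that it cannot simply be omitted.

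## 6 Special Case: Several Snapshots

Suppose we observe $T$ independent copies of $\mathcal N(0,I_m+\sum_lx_lh_lh_l^T)$. This is the SPCM with $C_l=I_T\otimes h_lh_l^T$, and we regard each $P_I$ as an $m\times m$ matrix. Assume that any set of at most $2S$ of the vectors $h_l$ is linearly independent.

Let $x_0=\xi u$, where $u$ is fixed with support $K$ of size $S$, and the SNR $\xi$ tends to infinity. Consider two conditions:

- **(H0)** The matrices $P_Kh_lh_l^TP_K$, $l\notin K$, are linearly independent.
- **(H1)** For each $j\in K$, the matrices $P_jh_lh_l^TP_j$, $l\notin K\setminus\{j\}$, are linearly independent.

Compressing a linear relation by $P_K$ shows that (H0) implies (H1). For $l,l'\notin K\setminus\{j\}$, define

$$(G_j)_{ll'}=\tfrac12h_l^T(P_j+P_K)h_{l'},\qquad (a_{j,n})_l=b_l\big[h_l^T(P_j-P_K)h_l\big]^{n-1}.$$

Under (H1), $G_j^{\circ2}$ is positive definite. So is every $G_j^{\circ2n}$, by the Schur product theorem. Put

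$$\Lambda_j=\frac{2^{T/2}}{T^2}\sum_{n\ge1}\frac{n\,(T/2)_n}{4^{n-2}(n-1)!}\;a_{j,n}^T\big(G_j^{\circ2n}\big)^{-1}a_{j,n}.\tag{8}$$

**Theorem 6.1.** *Assume (H1), and let $\gamma(x)=b^Tx$ with $b\ne0$ and $b_K=0$. Then $0<\Lambda_j<\infty$ and $L=O(\xi^{-T/2}+\xi^{1-T})$. If $T\ge3$, or $S\le2$, or (H0) holds, then*

$$\lim_{\xi\to\infty}\xi^{T/2}L=\sum_{j\in K}\frac{\Lambda_j}{(u_j|P_jh_j|^2)^{T/2}}.\tag{9}$$

*Proof.* Appendix A. ∎

For orthonormal $h_l$ and $b=e_k$, only the first term of (8) remains. It equals $2^{1+T/2}/T$, in agreement with Corollary 3.2.

Now write $\Delta(n)=n(n+1)/2$ and

$$N_0=S+\Delta(m-S),\qquad N_1=S-1+\Delta(m-S+1),\qquad N_2=\Delta(m)-\Delta(S-1).$$

**Theorem 6.2.** *Let $m\ge2S$, $k\notin K$ and $\gamma(x)=x_k$. For almost every dictionary, $L$ has the following order as $\xi\to\infty$.*

| Dictionary size | Further conditions | Order of $L$ |
|---|---|---|
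| $S<N\le N_0$ | none | $\xi^{-T/2}$ |
| $N_0<N\le N_1$ | $T\ge2$ or $S\le2$ | $\xi^{-T/2}$ |
| $N_0<N\le N_1$ | $T=1$, $S\ge3$, $m$ sufficiently large in terms of $S$ | $1$ |
| $N_1<N\le N_2$ | none | $\xi^{1-T/2}$ |

*Proof.* Appendix B. ∎

The oracle variance is zero in every row. In the third row, the lower bound in (6) has order $\xi^{-1/2}$. Thus that bound does not always give the true order, and (9) can fail under (H1) alone.

## 7 Conclusion and Outlook

Independence of the blocks is enough for the closed form of [1]. In the SPCM, the restricted RKHS determines the minimum achievable variance exactly. Under the condition for (7), the decay of this variance is governed by the removal of one source at a time. For generic dictionaries, that rate persists up to about $m^2/2$ atoms.

The following questions remain open here.

- **General basis matrices.** We do not determine the order when the two sides of (6) differ, apart from the cases in Section 6. The leading constant is obtained only in the diagonalizable case and in (9).
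- **The largest dictionaries.** Theorem 6.2 omits the $S(S-1)/2$ sizes $N_2<N\le\Delta(m)$, and small $m$ in its third row.
- **Growing dimensions.** The constants in (6) are not uniform in the basis matrices.

## Appendix A: Proof of Theorem 6.1

We identify vectors with $m\times T$ matrices, so that $W_I$ consists of the matrices $\mu=\sum_{l\in I}h_ls_l^T$. Put

$$J_j=K\setminus\{j\},\qquad \kappa_j=(u_j|P_jh_j|^2)^{-T/2},\qquad Q[\mu]=\operatorname{tr}(\mu^TQ\mu)/T.$$

For $Z=X+iY$, write $X=\sum_{i\in K}h_iX_i^T+P_KX$ and $p=|P_KX|^2+|Y|^2$.

### Step 1: Quadratic forms and windows

By (H1), for $j\in K$ and $l\notin K$ there is a symmetric $Q_{j,l}=P_jQ_{j,l}P_j$ with $h_{l'}^TQ_{j,l}h_{l'}=\delta_{ll'}$ for all $l'$. Its quadratic form vanishes on $W_K$. Put $Q_j=\sum_{l\notin K}b_lQ_{j,l}$, let $Q$ be one of the $Q_j$, and put $D_j=Q_j-Q$. The estimator $Q[y]-\operatorname{tr}Q$ shows that $\gamma$ is valid. Under (H0), we choose $Q_{j,l}=P_KQ_{j,l}P_K$ independent of $j$, so that $D_j=0$.

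For small $a>0$ and $|I|=S$, define

$$E_I(\mu)=e^{-a\operatorname{tr}(\mu^TP_I\mu)},\qquad w=1-\prod_{I\ne K}(1-E_I),\qquad w_j=1-\prod_{l\notin K}(1-E_{J_j\cup\{l\}}).$$

The function $w_j$ depends only on $P_j\mu$. Since $W_I\cap W_K=W_{I\cap K}$,

$$|E_I(Z)|\le\exp\Big(-ca\sum_{i\in K\setminus I}|X_i|^2+Cap\Big),\tag{10}$$

with $c,C$ independent of $a$.

### Step 2: The limiting problem

Fix $j$ and work on $W_{J_j}^\perp$, of dimension $d$. Let $\omega(y)=(2\pi)^{-d/2}e^{-|P_Ky|^2/2}$. Let $\phi_{l,t}$ be the centered Gaussian density on this space with covariance $I+tP_jC_lP_j$. Choose $t_0>0$ with $t_0\max_l|h_l|^2\le1/2$. Then $\phi_{l,t}/\omega\in L^2(\omega)$ for $0\le t\le t_0$. We claim that

$$\Lambda_j=\min\Big\{\int g^2\omega:\ \int g\,\phi_{l,t}=b_lt\ \text{ for } l\notin J_j,\ 0\le t\le t_0\Big\}.\tag{11}$$

Apply Lemma 4.3 with $\Theta=P_K$. The squared norm becomes

$$\|F\|_j^2=2^{-T/2}\pi^{-d}\int|F|^2e^{-p}\,dX\,dY.$$

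Averaging over right multiplication by $O(T)$ preserves the constraints and does not increase the norm. For invariant $F$, uniqueness of the Laplace transform turns the constraints into

$$F(P_jh_ls^T)=b_l\,s^Ts/T\qquad(l\notin J_j).\tag{12}$$

The function $Q_jw_j$ satisfies (12) and has finite norm by (10). Hence an invariant minimizer $F_j^*$ exists.

Put $\tilde F(z)=F(z)\exp\big(\operatorname{tr}(z^T(P_j-P_K)z)/4\big)$. Then $\|F\|_j^2=2^{T/2}\|\tilde F\|_*^2$, where $\|\cdot\|_*$ is the norm of the Fock space with kernel $\exp\big(\operatorname{tr}(z^T(P_j+P_K)\bar z')/2\big)$. By (12), the coefficient of $(s^Ts)^n$ in $\tilde F(P_jh_ls^T)$ is

$$\alpha_{l,n}=\frac{(a_{j,n})_l}{T\,4^{n-1}(n-1)!}\quad(n\ge1),$$

and the constant term is zero.

Let $\zeta_l=z^T(P_j+P_K)h_l/2$ and $e_{l,n}=(\zeta_l^T\zeta_l)^n$. The $n$th power of the Laplacian maps $(s^Ts)^n$ to $q_n=4^nn!(T/2)_n$. Applying it to the reproducing identity at $P_jh_ls^T$ gives

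$$\langle\tilde F,e_{l,n}\rangle_*=q_n\alpha_{l,n},\qquad \langle e_{l,n},e_{l',n'}\rangle_*=\delta_{nn'}\,q_n\,(G_j)_{ll'}^{2n}.$$

The minimum-norm solution of the first equations lies in the closed span of the $e_{l,n}$. It is therefore invariant and vanishes at zero, so it corresponds to a solution of (12). Its squared norm is $\sum_nq_n\alpha_n^T(G_j^{\circ2n})^{-1}\alpha_n$. This proves (11) and the finiteness of (8). The first term of (8) is positive.

### Step 3: The lower bound

Project the minimizer of (11) onto the span of finitely many functions $\phi_{l,t}/\omega$. This gives a finite combination $\nu_j=\sum_\iota c_\iota\phi_{l_\iota,t_\iota}$ such that

$$\int\nu_j^2/\omega=\sum_\iota c_\iota b_{l_\iota}t_\iota=:\Lambda_j',$$

with $\Lambda_j'$ as close to $\Lambda_j$ as desired. Put

$$\delta_j=\left[\frac{\det\Sigma(x^{(j)})}{\det\Sigma_0}\right]^{1/2},\qquad \psi_j=\delta_j\sum_\iota c_\iota\,\rho_{x^{(j)}+t_\iota e_{l_\iota}}.$$

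Every allowed $g$ satisfies $\langle g,\psi_j\rangle=\delta_j\Lambda'_j$.

Formula (2) is invariant under a simultaneous congruence of its three matrices. Apply the congruence by $\Sigma(x^{(j)})^{-1/2}$, which tends to $P_j$. The transformed test covariances tend to $I+tP_jC_lP_j$. The inverse of the transformed $\Sigma_0$ tends to $I-P_j+P_K$. Also $\delta_j\sim\kappa_j\xi^{-T/2}$. Consequently,

$$\delta_j\langle\rho_{x^{(j)}+te_l},\rho_{x^{(j)}+t'e_{l'}}\rangle\to\int\phi_{l,t}\phi_{l',t'}/\omega,$$

so $\|\psi_j\|^2=\delta_j(\Lambda_j'+o(1))$.

Test covariances $\Sigma_1,\Sigma_2$ belonging to different indices $i\ne j$ satisfy $\Sigma_1,\Sigma_2\preceq\frac32\Sigma_0$ and $\Sigma_1+\Sigma_2\succeq\Sigma_0$. The first property gives $\Sigma_1^{-1}+\Sigma_2^{-1}-\Sigma_0^{-1}\succeq\frac14(\Sigma_1^{-1}+\Sigma_2^{-1})$. The second then bounds (2) by $2^M$. Hence $\langle\psi_i,\psi_j\rangle=O(\xi^{-T})$.

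Use $\|g\|^2\ge2\langle g,\psi\rangle-\|\psi\|^2$ with $\psi=\sum_j\psi_j$, and let $\Lambda_j'\to\Lambda_j$. We obtain $\liminf\xi^{T/2}L\ge\sum_j\kappa_j\Lambda_j$.

### Step 4: Joining the limiting solutions

Fix $0<\vartheta<1$ and put $F_j(\mu)=\vartheta^{-2}F_j^*(\vartheta P_j\mu)$. This function still satisfies (12). A change of variables shows that

$$\int|F_j|^2e^{-\vartheta^2p}<\infty,\qquad \|F_j\|_j^2\to\Lambda_j\quad(\vartheta\uparrow1),\tag{13}$$

where the integral is over the complexification of $W_{J_j}^\perp$.

Let $l\notin K$. For each $S$-set $I\not\supseteq J_j$, choose $i\in J_j\setminus I$. Choose also $\lambda_I\in\mathbb R^m$ with $\lambda_I^Th_i=1$ that annihilates all other vectors indexed by $I\cup J_j\cup\{l\}$. This is possible because the set has at most $2S$ elements. Define

$$V_{j,l}(\mu)=\prod_{I\not\supseteq J_j}\big(1-e^{-a\lambda_I^T\mu\mu^T\lambda_I}\big),\qquad V_j=\prod_{l\notin K}V_{j,l}.$$

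The function $V_{j,l}$ vanishes on each such $W_I$. On $W_{J_j\cup\{l\}}$, it depends only on the quantities $s_i^Ts_i$ with $i\in J_j$.

On this last space, let $\operatorname{av}$ denote the average over independent orthogonal transformations of all the $s_i$. Set

$$\Psi_{j,l}=\frac{T}{s_l^Ts_l}\operatorname{av}\Big(D_j\prod_{l'\notin K\cup\{l\}}V_{j,l'}\Big).\tag{14}$$

We have $\operatorname{av}D_j=0$, because $h_i^TD_jh_i=0$ for every $i$. At $s_l=0$, all windows in (14) are invariant, so the average vanishes. The average is an entire function of $s_l^Ts_l$, and hence $\Psi_{j,l}$ is entire. Extend it to all $\mu$ using linear coordinates $s_i(\mu)$ dual to $(h_i)_{i\in K\cup\{l\}}$.

Now define

$$F=Qw+\sum_jV_j(F_j-Qw_j)-\sum_j\sum_{l\notin K}Q_{j,l}\,w_j\,V_{j,l}\,\Psi_{j,l}.$$

We check its mean on each $W_I$ with $|I|=S$.

- On $W_K$, the functions $Q$, $F_j$ and $Q_{j,l}$ vanish, so $F=0$.
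- If $I$ contains no $J_j$, then $w=1$ and all $V_{j,l}=0$ on $W_I$. Thus $F=Q$.
- If $I=J_j\cup\{l\}$ with $l\notin K$, then $w=w_j=1$ and $F_j=Q_j$ on $W_I$, and the terms for other $j$ vanish. Thus $F-Q=V_jD_j-(s_l^Ts_l/T)V_{j,l}\Psi_{j,l}$, which has average zero by (14).

Hence $\mathsf EF(\mu_x)=b^Tx$ on $\mathcal X$, and Corollary 4.4 applies.

### Step 5: The upper bound

Write $F=\sum_jV_jF_j+R$, where

$$R=Q\Big(w-\sum_jw_j\Big)-\sum_j(V_j-1)Qw_j-\sum_{j,l}Q_{j,l}w_jV_{j,l}\Psi_{j,l}.$$

For $S=1$, we have $R=0$. For $S\ge2$ and small $a$, we claim that

$$|R(Z)|\le C\Big(1+\sum_i|X_i|\Big)^\chi e^{p/4}\sum_{i\ne j}e^{-c(|X_i|^2+|X_j|^2)},\tag{15}$$

with $\chi=1$ in general and $\chi=0$ under (H0).

First, $|Q[Z]|\le C|Z||P_KZ|$, and under (H0) even $|Q[Z]|\le Cp$. Expand $w-\sum_jw_j$ in products of the $E_I$. In each remaining product, the sets $K\setminus I$ together contain at least two indices. Thus (10) handles the first term of $R$.

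Each term of $V_j-1$ contains a Gaussian factor with $X^T\lambda_I=X_i+\beta X_j+O(|P_KX|)$, for some $i\in J_j$ and constant $\beta$. The window $w_j$ decays in $X_j$ by (10). This handles the second term.

The third term vanishes under (H0). In general, we may replace the product in (14) by that product minus one, since $\operatorname{av}D_j=0$. Every resulting term contains a factor $\exp(-a(s_i+\beta s_l)^T(s_i+\beta s_l))$ with $i\in J_j$. Also $|D_j|\le C|s||s_l|$ on $W_{J_j\cup\{l\}}$. The average in (14) is therefore bounded by

$$C|s||s_l|\sum_{i\in J_j}\exp\Big(-\tfrac a2|\operatorname{Re}s_i|^2+Ca\big(|\operatorname{Re}s_l|^2+|\operatorname{Im}s|^2\big)\Big).$$

For a monic polynomial $q$ and an entire $f$, the maximum principle gives $|f(0)|\le\max_{|\zeta|=1}|q(\zeta)f(\zeta)|$. Apply this with $q(\zeta)=(s_l+\zeta e_1)^T(s_l+\zeta e_1)$. It yields the same bound for $\Psi_{j,l}$, with $(1+|s|)(1+|s_l|)$ in front. Finally,

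$$\operatorname{Re}s_i=X_i+O(|P_KX|),\qquad |s_l|^2\le Cp,\qquad |Q_{j,l}[Z]|\le C(|X_j|^2+p),$$

and $w_j$ decays in $X_j$. This proves (15).

For $\xi\ge1$, the density of $Z$ is at most $C\xi^{-ST/2}\exp(-p-c\sum_i|X_i|^2/\xi)$. Integrating the square of (15) gives

$$\mathsf E|R(Z)|^2=O(\xi^{\chi-T}),\qquad\text{and }O(\xi^{-T})\text{ if }S=2.\tag{16}$$

We turn to the main terms. The density of $P_jZ$, divided by $\kappa_j\xi^{-T/2}$, is bounded by the weight defining $\|\cdot\|_j$ and converges to it. Hence

$$\mathsf E|F_j|^2\sim\kappa_j\xi^{-T/2}\|F_j\|_j^2.$$

By (13), we also have $\mathsf E[|F_j|^2e^{(1-\vartheta^2)|Y|^2}]=O(\xi^{-T/2})$.

Suppose $\lambda^Th_i\ne0$ for some $i\in J_j$, and let $\varphi$ be bounded and tend to zero at infinity. Write $X=X'+\sqrt{\xi u_i}\,h_in^T$, with $n$ standard Gaussian and independent of $(X',Y)$. The function $F_j(Z)$ does not depend on $n$. The average of $\varphi(X^T\lambda)$ over $n$ tends to zero uniformly in $X'$. Therefore

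$$\mathsf E\big[|F_j|^2e^{(1-\vartheta^2)|Y|^2}\varphi(X^T\lambda)\big]=o(\xi^{-T/2}).\tag{17}$$

For $a$ small in terms of $\vartheta$, this gives $\mathsf E|(V_j-1)F_j|^2=o(\xi^{-T/2})$.

For $i\ne j$, split $\mathsf E|F_iF_j|$ according to whether $|X_i|\le A$. On this event, (17) shows that $F_j$ has squared norm $o(\xi^{-T/2})$. On its complement, $\xi^{T/2}$ times the squared norm of $F_i$ is bounded by a tail of the integral $\kappa_i\|F_i\|_i^2$. That tail tends to zero as $A\to\infty$. The Cauchy–Schwarz inequality thus gives $\mathsf E|F_iF_j|=o(\xi^{-T/2})$, and so

$$\xi^{T/2}\,\mathsf E\Big|\sum_jV_jF_j\Big|^2\to\sum_j\kappa_j\|F_j\|_j^2.$$

Together with (16), this proves $L=O(\xi^{-T/2}+\xi^{1-T})$. If $T\ge3$, $S\le2$ or (H0) holds, the remainder has squared norm $o(\xi^{-T/2})$. Letting $\xi\to\infty$ and then $\vartheta\uparrow1$ proves (9). ∎

## Appendix B: Proof of Theorem 6.2

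We use two elementary facts. On an $n$-dimensional space of quadratic forms, the evaluations at $n$ generic points form a basis of the dual space. Disjoint affine subspaces of a finite-dimensional space have positive distance.

**First and second rows.** Generically, (H0) holds for $N\le N_0$ and (H1) holds for $N\le N_1$. Theorem 6.1 gives the upper bounds; for $T=2$, note that $\xi^{1-T}=\xi^{-T/2}$. Theorem 5.1 gives the lower bounds.

**Fourth row.** If $N>N_1$, then $P_jC_kP_j$ is a linear combination of the other matrices $P_jC_lP_j$. No feasible $Q$ in (4) therefore satisfies $Q=P_jQP_j$, and $|Q(I-P_j)|\ge c$ for all feasible $Q$. This gives $B(e_k;x^{(j)})\ge c\xi$.

The quadratic forms on $\mathbb R^m$ vanishing on $\operatorname{span}\{h_i:i\in K\}$ have dimension $\Delta(m)-\Delta(S)$. For $N\le N_2$, this is at least $N-S$. Thus some feasible $Q$ satisfies $C(x_0)QC(x_0)=0$, and $B(e_k;x_0)=O(\xi)$. Now apply (6).

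**Third row.** The upper bound is in Theorem 6.1. For the lower bound, we first show that the products $(h_l^Tz)^2(h_{l'}^Tz)^2$ generically span all quartic forms in $z$. This is a rank condition, so one example suffices.

Put $n=\lceil m/3\rceil$ and divide $\mathbb R^{3n}$ into $n$ copies of $\mathbb R^3$. Identify vectors with linear forms. Let $\mathcal U$ be spanned by the squares $x^2$ with $x$ in one block, and the squares $(x+y)^2$ with $x,y$ in different blocks and orthogonal as vectors of $\mathbb R^3$. Then $\mathcal U$ has a basis of $6n+8\binom n2=4n^2+2n$ squares. It contains $xy$ whenever $x\perp y$ in $\mathbb R^3$, for any choice of blocks.

Let a symmetric four-linear form annihilate $\mathcal U\cdot\mathcal U$. Fixing a block for each argument gives a four-linear form $\Phi(x,y,z,w)$ on $\mathbb R^3$. It vanishes if $x\perp y$ and $z\perp w$. It also vanishes if $x\perp z$ and $y\perp w$.

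The tensors $x\otimes y$ with $x\perp y$ span the traceless matrices. The first property therefore gives

$$\Phi=\langle x,y\rangle\alpha(z,w)+\beta(x,y)\langle z,w\rangle.$$

For $z\perp w$, choose $x=y\neq0$ orthogonal to both. The second property gives $\alpha(z,w)=0$. Thus $\alpha$ is a multiple of the inner product, and likewise so is $\beta$. Taking $x=y\perp z=w$ now gives $\Phi=0$.

Hence $\mathcal U\cdot\mathcal U$ spans all quartics. A surjection $\mathbb R^{3n}\to\mathbb R^m$ preserves this property. Since $4n^2+2n\sim4m^2/9$ and $N_0\sim m^2/2$, this is the required example for large $m$.

Now let $g$ be allowed, and put $\eta(\Sigma)=\langle g,\rho_\Sigma\rangle$. For symmetric $A,A'$, there are coefficients $c_{ll'}$ with

$$(z^TAz)(z^TA'z)=\sum_{l,l'}c_{ll'}(z^TC_lz)(z^TC_{l'}z).$$

The Fourier transform of $f_\Sigma$ is $e^{-z^T\Sigma z/2}$. It follows that

$$\partial_A\partial_{A'}\eta=\sum_{l,l'}c_{ll'}\,\partial_{C_l}\partial_{C_{l'}}\eta.$$

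The right side vanishes at $\Sigma(x)$ whenever $0\le x\le x_0$ and $\|x\|_0\le S-2$. Indeed, any two coordinates of such an $x$ can be increased within $\mathcal X$, where the mean is linear. Integrating along a segment gives

$$\nabla\eta(\Sigma(x_0^J))=\nabla\eta(I)=:Q\qquad(J\subset K,\ |J|=S-2).$$

This $Q$ is feasible in (4). Since $N>N_0$, no feasible matrix satisfies $Q=P_KQP_K$. Hence $|Qh_i|\ge c$ for some $i\in K$, with $c$ independent of $g$ and $\xi$. As $S\ge3$, we can choose $J$ containing $i$.

Apply (5) at $x_1=x_0^J$. The determinant factor is at least $c/\xi$, and $\operatorname{tr}[(Q\Sigma(x_0^J))^2]\ge\xi u_i|Qh_i|^2$. Thus $\operatorname{var}_{x_0}g\ge c$. ∎
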